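# A short time-dependent proof of the Eskin–Isozaki–O'Dell theorem on inverse Aharonov–Bohm scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eskin, Isozaki and O'Dell proved that, for a given total flux, the scattering operator of a magnetic Schrödinger operator in a planar exterior domain determines the obstacles, the electric potential and the gauge class of the magnetic potential. We give a short proof that uses no stationary scattering theory, no Dirichlet-to-Neumann map and no prior uniqueness theorem for an inverse scattering or boundary problem. Beyond textbook facts, its only inputs are Helgason's support theorem and Tataru's local unique continuation theorem. It needs only high energies and no smoothness of the boundary.

## 1. Introduction

A *configuration* is a triple $(\Omega,A,V)$ with the following properties. The set $\Omega=\mathbb R^2\setminus K$ is connected, and $K$ is the closure of a bounded open set. The potentials $A$ and $V$ are real and smooth in $\Omega$, and bounded together with all their derivatives. For some $\alpha\in\mathbb R$ (the *flux*) and $0<\varepsilon<1$, and for large $|x|$,
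$$
A=\alpha\nabla\theta+A',\qquad |\partial^\beta A'|+|\partial^\beta V|\le C_\beta|x|^{-1-\varepsilon-|\beta|}\quad\text{for all }\beta, \tag{1}
$$
where $\nabla\theta=(-x_2,x_1)/|x|^2$.

Let $p=-i\nabla$, and let $H_0=p^2$ on $L^2(\mathbb R^2)$. Let $H=(p-A)^2+V$ on $L^2(\Omega)$ with the Dirichlet condition, so that its form domain is the Sobolev space $\mathcal H^1_0(\Omega)$. We regard $L^2(\Omega)$ as a subspace of $L^2(\mathbb R^2)$ and put
$$
W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}1_\Omega e^{-itH_0},\qquad S=W_+^*W_- .
$$

**Theorem.** *Let $(\Omega_j,A_j,V_j)$, $j=1,2$, be configurations with the same flux, such that $|A_1-A_2|+|V_1-V_2|=O(|x|^{-n})$ for every $n$. Suppose that for some $\lambda_0$ we have $S_1f=S_2f$ whenever $\hat f$ is supported in $\{|\xi|^2\ge\lambda_0\}$. Then*
$$
\Omega_1=\Omega_2,\qquad V_1=V_2,\qquad A_2=A_1-ig^{-1}\nabla g .
$$
*Here $g$ is smooth with bounded derivatives of all orders, and $|g|=1$. For large $|x|$ we have $g=e^{iL}$, with $L$ real and $|\partial^\beta L|\le C_\beta|x|^{-\varepsilon-|\beta|}$.*

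If the boundary is smooth, $g$ extends smoothly to it, and so belongs to the gauge group of [EIO, Definition 5.2]. The Theorem therefore contains the main theorem of that paper, [EIO, Theorem 5.7]. We do not address the separate question of when equality of the fluxes is automatic [EIO, Theorem 5.9].

### Previous work

Nicoleau [N] and Weder [W] treated one convex obstacle; see also [BW]. The proof for arbitrary unknown obstacles in [EIO] has three stages.

1. The results of [N, W] and the support theorem show that the operators agree near infinity, up to gauge.
2. Equality of the Dirichlet-to-Neumann maps is deduced. This is the bulk of [EIO]. Because $A$ is of long range, it uses limiting absorption in Besov spaces, microlocal resolvent estimates, Isozaki–Kitada modifiers, a stationary formula for the scattering matrix, and the asymptotics of generalized eigenfunctions.
3. The uniqueness theorem of the boundary control method [B, KKL, Es1] is quoted.

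Eskin and Isozaki [EI] extended the result along the same route, and the survey [Es2] discusses stage 2 for compactly supported fields. I know of no other proof of the full theorem. Saksala and Shedlock [SS] prove an analogue of stage 3 on complete manifolds without obstacles.

### What is new

The main simplification is in stage 2. We replace it by a Rellich lemma *in the time domain*, proved from two differential inequalities, and by the Weierstrass approximation theorem (Section 4). The long-range part of $A$ causes no difficulty there, because no spatial asymptotics are computed.

Stages 1 and 3 are proved rather than quoted. For stage 1, a single first-order approximate solution yields both X-ray transforms (Section 3). For stage 3, we show that a unitary operator intertwining $H_1$ and $H_2$ commutes with the indicator functions of discs, and hence is a multiplication operator (Section 5). The two theorems that we do quote are also used in [EIO], the second through the boundary control method.

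Several ingredients are borrowed. Section 3 is a form of the high-velocity method of [EW, N, W], with the quadratic error estimate familiar from variational principles for scattering. The functional $F$ in Section 4 is Kato's [K], and the use of logarithmic convexity goes back to [AN]. The Plancherel bound there is standard in trace-class scattering theory [RS, §XI.3]. Lemma 5 is the basic mechanism of Belishev's method, and our use of the resulting projections is close in spirit to [BD].

## 2. Tools and choice of gauge

Inner products are linear in the first argument, and $D(z,r)$ denotes an open disc.

**Support theorem** ([He, Ch. I, Theorem 2.6]). *Let $q$ be continuous on $\mathbb R^2$ and $O(|x|^{-n})$ for every $n$. If $q$ has integral zero on every line that misses $\{|x|\le R\}$, then $q=0$ for $|x|>R$.*

**Local unique continuation** ([T]; see also [KKL, BKL]). *Let $u$ be a smooth solution of $\partial_t^2u-\Delta u+b(x)\cdot\nabla u+c(x)u=0$ near $(t_0,x_0)$, where $b,c$ are smooth and complex valued. Let $q(t,x)$ be smooth and real, with $|\partial_tq|<|\nabla_xq|$ at $(t_0,x_0)$. If $u=0$ where $q<q(t_0,x_0)$, then $u=0$ near $(t_0,x_0)$.*

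We use two textbook facts about the free evolution [RS, Theorems IX.31 and XI.14].

**(F1)** As $t\to\pm\infty$, we have $e^{-itH_0}f-(2it)^{-1}e^{i|x|^2/4t}\hat f(x/2t)\to0$ in $L^2$. Consequently, if $m$ is bounded and $m_\infty(\xi)=\lim_{s\to+\infty}m(s\xi)$ exists almost everywhere, then
$$
m(x)e^{-itH_0}f-e^{-itH_0}m_\infty(\pm p)f\to0\qquad(t\to\pm\infty).
$$

**(F2)** Let $\gamma\in C_0^\infty(\mathbb R^2)$ and $c>0$. On the set $\{\operatorname{dist}(x,2t\operatorname{supp}\gamma)\ge c|t|\}$, the convolution kernel of $e^{-itH_0}\gamma(p)$ is $O((1+|x|+|t|)^{-n})$ for every $n$.

We also use the existence and completeness of the wave operators. This is standard (compare [LT]). The Appendix gives Enss's proof under our exact hypotheses.

**Proposition 1.** *The operators $W_\pm$ exist, are isometric, and intertwine $H_0$ with $H$. Each has as its range the space of vectors in $\operatorname{Ran}1_{(0,\infty)}(H)$ that are orthogonal to all eigenfunctions.*

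### The radial gauge

We may assume $\lambda_0\ge1$. Fix $R>1$ with $K_1\cup K_2\subset D(0,R-1)$, and let $B_j=\operatorname{curl}A_j$. The difference $A_1-A_2$ decays rapidly and has bounded second derivatives. By Taylor's formula its first derivatives decay rapidly, and hence so does $B_1-B_2$.

Put $L_j(x)=\int_1^\infty A_j'(sx)\cdot x\,ds$ for $|x|\ge R$, and extend it smoothly to $\mathbb R^2$. Then $|\partial^\beta L_j|\le C_\beta|x|^{-\varepsilon-|\beta|}$ and $x\cdot\nabla L_j=-x\cdot A_j$ for $|x|\ge R$. Replacing $A_j$ by $A_j+\nabla L_j$ preserves (1) and $B_j$. By (F1) it multiplies both wave operators by $e^{iL_j}$, so it preserves $S_j$.

We make this replacement. In polar coordinates, for $r\ge R$, we now have
$$
A_j=a_j(r,\theta)\nabla\theta,\qquad \partial_ra_j=rB_j=O(r^{-1-\varepsilon}),\qquad \lim_{r\to\infty}a_j=\alpha. \tag{2}
$$

## 3. The operators agree near infinity

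**Proposition 2.** *$A_1=A_2$ and $V_1=V_2$ for $|x|>R$.*

*Proof.* **A gauge along a line.** Drop the index $j$ for now. Fix a line $y+\mathbb R\omega$, $|\omega|=1$, that misses $\{|x|\le R\}$. Choose $\delta\in(0,1)$ and $c>0$ so small that $|x|\ge R+c(1+|s|)$ on each disc
$$
D_s=D\big(y+s\omega,\,3\delta(1+|s|)\big),\qquad s\in\mathbb R.
$$
Let $\vartheta(x)\in(-\pi,\pi]$ be the angle from $\omega$ to $x$. On the convex set $\Gamma_\pm=\bigcup_{\pm s\ge0}D_s$ define
$$
\Phi_\pm(x)=\mp\int_0^\infty A(x\pm\tau\omega)\cdot\omega\,d\tau
=\alpha\vartheta(\pm x)\mp\int_0^\infty A'(x\pm\tau\omega)\cdot\omega\,d\tau .
$$
The long-range terms cancel in $\tilde A_\pm=A-\nabla\Phi_\pm$. Thus, by (1),
$$
\omega\cdot\tilde A_\pm=0,\qquad |\tilde A_\pm|+|\nabla\tilde A_\pm|+|V|\le C(1+|s|)^{-1-\varepsilon}\quad\text{on }D_s,\ \pm s\ge0. \tag{3}
$$

**An approximate solution.** Take $f\in C_0^\infty(D(y,\delta))$ and put $f_\pm=e^{-i\Phi_\pm}f$. Choose $\gamma\in C_0^\infty(D(0,\delta/2))$ equal to $1$ near $0$, and $\zeta\in C_0^\infty(D(0,3))$ equal to $1$ on $D(0,2)$. Let $k$ be large and write $s=2kt$. For $\pm t\ge0$ set
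$$
u_\pm(t)=e^{-itH_0}\gamma(p/k)f_\pm,\qquad
b_\pm(t,x)=\zeta\Big(\frac{x-y}{\delta(1+|s|)}\Big)u_\pm(t,x).
$$
By (F2) and scaling, $u_\pm$ and $\nabla u_\pm$ are $O((k|x-y|)^{-n})$ for every $n$ in the region $|x-y|\ge2\delta(1+|s|)$. Therefore
$$
\|b_\pm-u_\pm\|+\|(i\partial_t-H_0)b_\pm\|\le Ck^{-2}(1+|s|)^{-2},\qquad \|b_\pm\|_{\mathcal H^1}\le C. \tag{4}
$$

The Galilei transformation $b^\sharp(t,x)=e^{i(k\omega\cdot x-k^2t)}b(t,x-2kt\omega)$ commutes with $i\partial_t-H_0$. Define
$$
v(t)=e^{i\Phi_\pm}b_\pm^\sharp(t)\in C_0^\infty(D_s)\qquad(\pm t>0).
$$
Since $\omega\cdot\tilde A_\pm=0$, the error $\rho=(i\partial_t-H)v$ has no term of order $k$:
$$
\rho=e^{i\Phi_\pm}\Big[\big((i\partial_t-H_0)b_\pm\big)^\sharp+2\tilde A_\pm\cdot(pb_\pm)^\sharp-\big(|\tilde A_\pm|^2+i\operatorname{div}\tilde A_\pm+V\big)b_\pm^\sharp\Big].
$$
By (3) and (4), $\int_{\mathbb R}\|\rho(t)\|\,dt=O(1/k)$.

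Write $f^k=e^{ik\omega\cdot x}f$. Then $v(0\pm)=f^k+O(k^{-2})$ in $L^2$. Apply (4), and (F1) with $m=1_{\Gamma_\pm}e^{i\Phi_\pm}$. They give $v(t)-e^{-itH_0}h_\pm\to0$ as $t\to\pm\infty$, where
$$
h_\pm=e^{i\alpha\vartheta(p)}e^{ik\omega\cdot x}\gamma(p/k)f_\pm .
$$
Note that $\hat h_\pm$ is supported in $|\xi|\ge k/2$, and that $e^{-ik\omega\cdot x}h_\pm\to f_\pm$ as $k\to\infty$.

Integrating $\partial_t(e^{itH}v)=-ie^{itH}\rho$, we obtain
$$
\sup_t\|e^{-itH}f^k-v(t)\|=O(1/k),\qquad
W_\pm h_\pm=f^k-i\int_0^{\pm\infty}e^{itH}\rho\,dt+O(k^{-2}). \tag{5}
$$

**The magnetic field.** By (5), $W_-h_-=W_+h_++O(1/k)$, so $Sh_-=h_++O(1/k)$. Hence, as $k\to\infty$,
$$
e^{-ik\omega\cdot x}Se^{ik\omega\cdot x}f_-\to f_+=e^{iI}f_-,\qquad I(x)=\int_{\mathbb R}A(x+s\omega)\cdot\omega\,ds .
$$
Here $f_-\in C_0^\infty(D(y,\delta))$ is arbitrary, and the part of $e^{ik\omega\cdot x}f_-$ with energy below $\lambda_0$ tends to zero. So $e^{iI_1}=e^{iI_2}$ near $y$.

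The derivative of $I_j$ at $y$ in a direction normal to $\omega$ is, up to sign, $\int B_j(y+s\omega)\,ds$. Thus $B_1-B_2$ has integral zero on every line that misses $\{|x|\le R\}$. The support theorem gives $B_1=B_2$ for $|x|>R$, and (2) then gives $A_1=A_2$ there.

**The electric potential.** Now $v$ and $h_\pm$ are the same for both configurations, and $\rho_1-\rho_2=(V_2-V_1)v$. By both parts of (5),
$$
\langle S_jh_-,h_+\rangle=\langle W_{j,-}h_-,W_{j,+}h_+\rangle
=\|f\|^2+i\int_{-\infty}^0\langle\rho_j,v\rangle\,dt+i\int_0^\infty\langle v,\rho_j\rangle\,dt+O(k^{-2}).
$$
For large $k$ the left side does not depend on $j$. Subtracting gives
$$
\int_{\mathbb R}\langle(V_2-V_1)v,v\rangle\,dt=O(k^{-2}).
$$
Substitute $t=s/2k$, multiply by $2k$, and let $k\to\infty$. For fixed $s$ we have $b_\pm(s/2k)\to f_\pm$ in $L^2$. By (3) and dominated convergence,
$$
\int|f(x)|^2\int_{\mathbb R}(V_2-V_1)(x+s\omega)\,ds\,dx=0 .
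$$
Since $f$ is arbitrary, the inner integral vanishes at $x=y$. The support theorem gives $V_1=V_2$ for $|x|>R$. ∎

## 4. The spectral measures agree near infinity

In this section $H$ denotes the common differential expression of $H_1$ and $H_2$ on $\{|x|>R\}$. Interior elliptic estimates on unit discs show that, for every compact interval $J$,
$$
\sup_{|x|>R}|\partial^\beta\psi(x)|\le C_{\beta,J}\|\psi\|,\qquad\psi\in\operatorname{Ran}1_J(H_j). \tag{6}
$$

**Lemma 3.** *There is $R_1>R$ such that $w=0$ for $|x|>R_1$ in each of the following cases.*

*(a) $w$ is an eigenfunction of $H_1$ or $H_2$ with eigenvalue $\lambda\ge1$.*

*(b) $w(t,x)$ is a smooth solution of $i\partial_tw=Hw$ on $\mathbb R\times\{|x|>R\}$ with these two properties:*

- *(i) For every $\beta$, the function $\partial_x^\beta w(\cdot,x)$ is bounded in $L^2(\mathbb R)$ uniformly in $x$. It lies in the spectral subspace of $i\partial_t$ for a fixed compact interval $J\subset(1,\infty)$.*
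- *(ii) On $\{|x|>R\}$, the function $w(t)$ is bounded in $\mathcal H^1$, and it tends to $0$ in $L^2$ as $t\to\pm\infty$.*

*Proof.* In case (a) let $\mathfrak h=L^2(S^1)$ and $\Lambda=\lambda$. In case (b) let $\mathfrak h=L^2(\mathbb R_t\times S^1)$ and $\Lambda=i\partial_t$. All vectors below lie in one spectral subspace on which $1\le\Lambda\le C$. Primes denote $\partial_r$, and unmarked norms are those of $\mathfrak h$.

By (6) or (i), $v(r)=r^{1/2}w$ is a smooth $\mathfrak h$-valued function, as are its $\theta$-derivatives, and $N(r):=\|v(r)\|^2=O(r)$. By (2), the equation for $w$ reads
$$
v''=(P-\Lambda)v,\qquad P=\frac{M^2}{r^2}+Q,\quad M=-i\partial_\theta-a,\quad Q=V-\frac1{4r^2}.
$$
We have
$$
P\ge Q,\qquad (rP)'=-(M/r+a')^2+a'^2+(rQ)'.
$$
The functions $Q$, $a'$ and $(rQ)'$ are $O(r^{-1-\varepsilon})$. So we can fix $R_1$ such that $P\ge-1/(2r)$ and $(rP)'\le1/(2r)$ for $r\ge R_1$. From now on $r\ge R_1$, and thus
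$$
P\ge-\frac1{2r},\qquad -P'\ge\frac Pr-\frac1{2r^2}. \tag{7}
$$

Define
$$
F[u]=\|u'\|^2+\langle(\Lambda-P)u,u\rangle,\qquad F=F[v].
$$
If $u''=(P-\Lambda)u+\sigma$, then $F[u]'=2\operatorname{Re}\langle\sigma,u'\rangle-\langle P'u,u\rangle$. By (7),
$$
-P'+r^{-2}(\Lambda-P)\ge(r^{-1}-r^{-2})P+\tfrac12r^{-2}\ge0,
\qquad \Lambda-P-rP'\ge\tfrac12 .
$$
This gives the two differential inequalities
$$
\big(e^{-1/r}F[u]\big)'\ge-2\|\sigma\|\,\|u'\|, \tag{8}
$$
$$
(rF)'\ge\|v'\|^2+\tfrac12N. \tag{9}
$$

**Step 1: $F\le0$.** In case (a), $F$ is integrable because $w\in\mathcal H^1$, and $e^{-1/r}F$ is nondecreasing by (8). Hence $F\le0$.

In case (b), take a Schwartz function $\eta$ with $\eta(0)=1$ and $\hat\eta\in C_0^\infty(\mathbb R)$, and put $v_T=\eta(t/T)v$. For large $T$, its $\Lambda$-spectrum stays in a fixed compact subset of $(1,\infty)$. It satisfies
$$
v_T''=(P-\Lambda)v_T+\sigma_T,\qquad\sigma_T=iT^{-1}\dot\eta(t/T)v .
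$$
By (ii), $F[v_T]$ is integrable in $r$, and
$$
\int_{R_1}^\infty\|v_T'\|^2dr=O(T),\qquad
\int_{R_1}^\infty\|\sigma_T\|^2dr\le\frac1T\int_{\mathbb R}|\dot\eta(\tau)|^2\|w(T\tau)\|^2_{L^2(|x|>R)}\,d\tau=o(1/T).
$$
Integrate (8) from $r$ to infinity, along a sequence of radii on which $F[v_T]\to0$. By Cauchy–Schwarz,
$$
e^{-1/r}F[v_T](r)\le2\int_{R_1}^\infty\|\sigma_T\|\,\|v_T'\|\,dr=o(1)\qquad(T\to\infty).
$$
Since $F[v_T](r)\to F(r)$ by dominated convergence, we get $F(r)\le0$.

**Step 2: $v=0$.** Suppose that $N(r_0)>0$ for some $r_0>R_1$. Where $N>0$, put $\nu=-N'/(2N)$. Then $\nu^2\le\|v'\|^2/N$. The equation gives $N''=4\|v'\|^2-2F$, so
$$
\nu'=2\nu^2-\frac{2\|v'\|^2}N+\frac FN\le\frac FN\le0. \tag{10}
$$
Thus $\log N$ is convex. It stays above its tangent at $r_0$, so $N>0$ on all of $[r_0,\infty)$. Also $\nu\ge0$ there, since otherwise $N$ would grow exponentially.

The function $Z=r(\nu^2-F/N)$ is nonnegative on $[r_0,\infty)$. But (9) and (10) give
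$$
Z'=\nu^2-\frac{(rF)'}N+2r\nu\Big(\nu'-\frac FN\Big)\le-\frac12 .
$$
This is a contradiction. ∎

Let $E=\{|x|>R_1\}$.

**Proposition 4.** *For all $h,h'\in C_0^\infty(E)$ and all bounded Borel functions $\varphi$,*
$$
\langle\varphi(H_1)h,h'\rangle=\langle\varphi(H_2)h,h'\rangle .
$$

*Proof.* Let $\hat f\in C_0^\infty$ be supported in $\{|\xi|^2\in J\}$, where $J\subset(\lambda_0,\infty)$ is a compact interval. Put
$$
u_j(t)=e^{-itH_j}W_{j,-}f=W_{j,-}e^{-itH_0}f .
$$
We check that $w=u_1-u_2$ satisfies Lemma 3(b).

By (6) and the Riesz representation theorem, $\partial_x^\beta u_j(t,x)=\langle e^{-itH_0}f,e_x\rangle$ for some $e_x\in L^2(\mathbb R^2)$, with $\|e_x\|$ bounded uniformly in $|x|>R$. In polar coordinates for $\xi$, this equals $\int_Je^{-it\lambda}c_x(\lambda)\,d\lambda$, where
$$
c_x(\lambda)=\frac12\int_0^{2\pi}\big(\hat f\,\overline{\hat e_x}\big)(\sqrt\lambda,\theta)\,d\theta,\qquad
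\|c_x\|_{L^2}^2\le\pi\|\hat f\|_\infty^2\|e_x\|^2 .
$$
Plancherel's theorem gives (i).

Conservation of energy bounds $u_j(t)$ in $\mathcal H^1$. As $t\to-\infty$, both $u_j(t)$ are asymptotic to $e^{-itH_0}f$. By Proposition 1, $W_{j,-}f=W_{j,+}S_jf$. So as $t\to+\infty$, both are asymptotic to $e^{-itH_0}S_1f=e^{-itH_0}S_2f$. This gives (ii).

Lemma 3 now yields $W_{1,-}f=W_{2,-}f$ on $E$. Fix $h\in C_0^\infty(E)$. By duality, the Fourier transforms of $W_{1,-}^*h$ and $W_{2,-}^*h$ agree on $\{|\xi|^2>\lambda_0\}$.

Let $\mu_j(X)=\|1_X(H_j)h\|^2$ be the spectral measure of $h$. If $X\subset(\lambda_0,\infty)$, then Lemma 3(a) shows that $1_X(H_j)h$ is orthogonal to all eigenfunctions. It therefore lies in $\operatorname{Ran}W_{j,-}$, and
$$
\mu_j(X)=\|1_X(H_0)W_{j,-}^*h\|^2 .
$$
The right side does not depend on $j$. As the $H_j$ are bounded below, $\mu_1-\mu_2$ has compact support. All its moments vanish, because $H_1^nh=H_2^nh$ for every $n\ge0$. By the Weierstrass theorem, $\mu_1=\mu_2$. Polarization finishes the proof. ∎

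## 5. Proof of the Theorem

**Lemma 5.** *Let $(\Omega,A,V)$ be a configuration, let $D(z,r)\subset\Omega$, and let $\psi\in L^2(\Omega)$. Then $\psi=0$ on $D(z,r)$ if and only if $u(t)=\cos(t\sqrt H)\psi$ vanishes in a neighbourhood of the segment $(-r,r)\times\{z\}$.*

*Proof.* Since $H$ is bounded below, $u$ belongs to $C(\mathbb R;L^2)$. It solves $\partial_t^2u+Hu=0$. The "only if" part is finite speed of propagation.

For the converse, it suffices to show that $u=0$ on the double cone $|t|+|x-z|<r$. Mollifying in $t$ makes $u$ smooth, by elliptic regularity, at the cost of an arbitrarily small decrease of $r$. So we may assume that $u$ is smooth.

Suppose that $\operatorname{supp}u$ meets the double cone. For small $\kappa>0$, the function $q=|x-z|+(t^2+\kappa^2)^{1/2}$ then attains its minimum over $\operatorname{supp}u$ at a point where $q<r$. By hypothesis, $x\ne z$ at this point. Hence $q$ is smooth there, and $|\partial_tq|<1=|\nabla_xq|$. By local unique continuation, $u$ vanishes near the point, which is a contradiction. ∎

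**The intertwining operator.** We first show that the vectors $\varphi(H_j)h$, with $\varphi$ bounded and $h\in C_0^\infty(E)$, span a dense subspace of $L^2(\Omega_j)$. Their orthogonal complement $\mathcal N$ is invariant under $\cos(t\sqrt{H_j})$. Consider the largest open subset of $\Omega_j$ on which all elements of $\mathcal N$ vanish. It contains $E$. By Lemma 5, it contains every disc in $\Omega_j$ whose centre it contains. So it is also closed in the connected set $\Omega_j$, and $\mathcal N=0$.

By Proposition 4, the rule $\varphi(H_1)h\mapsto\varphi(H_2)h$ therefore extends to a unitary operator $U:L^2(\Omega_1)\to L^2(\Omega_2)$ with $UH_1=H_2U$. It is the identity on $L^2(E)$. Hence $U\psi=\psi$ on $E$ for every $\psi$.

Let $G$ be the largest open subset of $\Omega_1\cap\Omega_2$ such that
$$
|U\psi|=|\psi|\quad\text{a.e. on }G,\quad\text{for every }\psi\in L^2(\Omega_1).
$$
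Then $E\subset G$.

**$G$ is closed in $\Omega_1\cap\Omega_2$.** Let $z\in G$ and $D(z,r)\subset\Omega_1\cap\Omega_2$. The waves $\cos(t\sqrt{H_1})\psi$ and $\cos(t\sqrt{H_2})U\psi=U\cos(t\sqrt{H_1})\psi$ have the same modulus on $\mathbb R\times G$. By Lemma 5, $\psi$ vanishes on $D(z,r)$ if and only if $U\psi$ does. As $U$ is unitary, this means that
$$
U1_{D(z,r)}=1_{D(z,r)}U. \tag{11}
$$

Now let $D$ be a disc with centre $z_0\in G$ and with $\overline D\subset\Omega_1\cap\Omega_2$. The Borel sets $X\subset D$ with $U1_X=1_XU$ form a $\sigma$-algebra on $D$. By (11), it contains $D\cap D(z,r)$ for all $z$ near $z_0$ and all $r>0$. So the functions $|x-z|^2$ are measurable for this $\sigma$-algebra. Taking differences, so are $x_1$ and $x_2$. It therefore contains every Borel set $X\subset D$, and
$$
\int_X|U\psi|^2=\int_X|\psi|^2
$$
for all such $X$. Hence $D\subset G$. Every limit point of $G$ in $\Omega_1\cap\Omega_2$ lies in such a disc, which proves the claim.

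**The obstacles coincide.** Suppose that $x_0\in\Omega_1\cap\partial G$. By the previous step, $x_0\in K_2$. Take a disc $D$ centred at $x_0$ with $\overline D\subset\Omega_1$, and take $\psi\in C_0^\infty(\Omega_1)$ equal to $1$ on $D$. Then $U\psi\in\operatorname{Dom}H_2\subset\mathcal H_0^1(\Omega_2)$, while $|U\psi|=1$ on $G\cap D$. We show that this violates the Dirichlet condition.

For $\chi\in C_0^\infty(D)$ we have $\chi|U\psi|\in\mathcal H_0^1(\Omega_2\cap D)$. The set $G\cap D$ is open and closed in $\Omega_2\cap D$, so multiplication by $1_G$ preserves this space. Therefore $\chi1_G=1_G\chi|U\psi|\in\mathcal H^1(\mathbb R^2)$. An indicator function in $\mathcal H^1_{\rm loc}(D)$ has zero gradient, so $1_G$ is constant almost everywhere on $D$. This is impossible, since $D$ meets both $G$ and the interior of $K_2$.

So $G$ is open and closed in the connected set $\Omega_1$, and $G=\Omega_1$. The same argument with $U^*$ gives $G=\Omega_2$. Call this common domain $\Omega$.

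**The gauge.** We now have $|U\psi|=|\psi|$ on $\Omega$ for all $\psi$. Hence $U$ commutes with every indicator function, and so $U$ is multiplication by a function $g$. It satisfies $|g|=1$, and $g=1$ on $E$.

For $\psi\in C_0^\infty(\Omega)$, the function $g\psi$ lies in the domain of every power of $H_2$. By interior elliptic regularity, $g$ is smooth. The identity $H_2=gH_1g^{-1}$ reads
$$
(p-A_2)^2+V_2=(p-A_1+ig^{-1}\nabla g)^2+V_1 .
$$
The first-order terms give $A_2=A_1-ig^{-1}\nabla g$, and the remaining terms give $V_1=V_2$. Since $\nabla g=i(A_2-A_1)g$, all derivatives of $g$ are bounded.

Undoing the normalization of Section 2 replaces $g$ by $ge^{i(L_1-L_2)}$, which equals $e^{i(L_1-L_2)}$ on $E$. This proves the Theorem. ∎

## Appendix. Proof of Proposition 1

This is Enss's argument [En], with the flux gauged away in sectors. Let $K\subset D(0,R-1)$, and extend functions of $H$ by zero on $L^2(K)$.

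**Existence.** Fix a direction $\omega$, and let $\angle x\in[0,\pi]$ be the angle between $x$ and $\omega$. Choose a smooth function $m$ that vanishes for $|x|\le R$, is homogeneous of degree $0$ for $|x|\ge2R$, and equals a branch of $e^{i\alpha\theta}$ on
$$
\Sigma=\{|x|>2R,\ \angle x<5\pi/6\}.
$$
The operator $T=Hm-mH_0$ is of first order. Its coefficients tend to zero at infinity, and they are $O(|x|^{-1-\varepsilon})$ on $\Sigma$.

Let $\gamma^\pm\in C_0^\infty(\{\xi\ne0:\angle(\pm\xi)<2\pi/3\})$. For Schwartz $f$, (F2) gives $\|Te^{-itH_0}\gamma^\pm(p)f\|=O(|t|^{-1-\varepsilon})$ as $t\to\pm\infty$. So $e^{itH}me^{-itH_0}\gamma^\pm(p)f$ has an integrable derivative, and converges. By (F1), the limit is $W_\pm m_\infty(\pm p)\gamma^\pm(p)f$. As $\omega$, $\gamma^\pm$ and $f$ vary, this proves that $W_\pm$ exists on a dense subspace, and hence everywhere.

Isometry and intertwining follow as usual. They imply that $\operatorname{Ran}W_\pm$ reduces $H$ and lies in the space $\mathcal K$ described in the Proposition.

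**A compactness statement.** Let $Y_d=\{|y|>d,\ \angle y<\pi/6\}$, with $d$ large. For $y\in Y_d$, $\xi\in\operatorname{supp}\gamma^\pm$ and $\pm t\ge0$, the point $z=y+2t\xi$ satisfies $\angle z<2\pi/3$ and $|z|\ge2c(d+|t|)$, for some $c>0$. So $D(z,|z|/4)$ lies in $\Sigma\cap\{|x|>c(d+|t|)\}$. On this last set use the decay of the coefficients of $T$. Outside it use (F2) and Young's inequality. The result is
$$
\|Te^{-itH_0}\gamma^\pm(p)1_{Y_d}\|\le C(d+|t|)^{-1-\varepsilon}\qquad(\pm t\ge0).
$$
Integrating in $t$ gives $\|(W_\pm m_\infty(\pm p)-m)\gamma^\pm(p)1_{Y_d}\|\le Cd^{-\varepsilon}$. Since $\gamma^\pm(p)1_{\{|y|\le d\}}$ is compact,
$$
\big(W_\pm m_\infty(\pm p)-m\big)\gamma^\pm(p)1_{Y_0}\quad\text{is compact.} \tag{12}
$$

**Completeness.** Divide the plane into eight equal sectors, with indicator functions $\kappa_l$ and axes $\omega_l$. Let $m_l$ be the function $m$ for $\omega=\omega_l$. Given $\varphi\in C_0^\infty((0,\infty))$, write $\varphi(|\xi|^2)=\gamma_l^+(\xi)+\gamma_l^-(\xi)$, with $\gamma_l^\pm$ as above for $\omega_l$.

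The operator $\varphi(H)m_l-m_l\varphi(H_0)$ is compact. For resolvents this follows from the compactness of $T(H_0\pm i)^{-1}$, and the Stone–Weierstrass theorem gives the general case. Also $\sum_l|m_l|^2\kappa_l=1$ for $|x|>2R$, and $\varphi(H)1_{\{|x|\le2R\}}$ is compact by Rellich's compactness theorem. Using (12), we get, modulo compact operators,
$$
\varphi(H)\equiv\sum_lm_l\varphi(H_0)\overline{m_l}\kappa_l\equiv W_+P_++W_-P_-,\qquad
P_\pm=\sum_lm_{l,\infty}(\pm p)\gamma_l^\pm(p)\overline{m_l}\kappa_l .
$$
Since $\kappa_l(\pm\xi)\gamma_l^\mp(\xi)=0$, (F1) shows that $P_\mp^*e^{-itH_0}\to0$ strongly as $t\to\pm\infty$.

Suppose that $\operatorname{Ran}W_+\ne\mathcal K$. Then there is a nonzero $\psi\in\mathcal K$ with $W_+^*\psi=0$ and $\varphi(H)\psi=\psi$ for some such $\varphi$. By the RAGE theorem [RS, Theorem XI.115], there are $t_n\to+\infty$ such that the compact remainder above, applied to $\psi_n=e^{-it_nH}\psi$, tends to zero. Since $W_+^*\psi_n=0$,
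$$
\|\psi\|^2=\langle\varphi(H)\psi_n,\psi_n\rangle=\langle\psi_n,P_-^*e^{-it_nH_0}W_-^*\psi\rangle+o(1)\to0 .
$$
This is a contradiction. The proof for $W_-$ is the same, with $t_n\to-\infty$. ∎
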